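\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\eps}[1]{\xrightarrow{\varepsilon:#1}}

\title{On Deciding and Approximating the Memory\\ of $\omega$-Regular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to determine the number of memory states that winning
strategies for an $\omega$-regular objective require. For an objective given by a
deterministic parity automaton, it is known that the sufficiency of one memory state
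can be decided in polynomial time, and that of $k$ states in NP (Casares, Ohlmann
2024, 2025). We prove that the sufficiency of two memory states can be decided in
polynomial time, for any number of priorities. The algorithm extracts a graph from the
language, computes a $2$-coloring of it, and performs one inclusion test. We then show
that in general the memory is NP-hard to approximate within any constant factor,
already for reachability automata whose residuals are totally ordered. Combined with a
recently announced theorem on graph coloring, our reduction shows for every constant
$K\ge 4$ that it is NP-hard to distinguish memory at most four from memory greater
than $K$.
\end{abstract}

\section{Introduction}

In this paper we consider decision and approximation problems for the memory of
objectives in two-player games on graphs. An objective is a language $W$ of infinite
words. Two players, Eve and Adam, build an infinite path in an edge-labeled graph, and
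Eve wins if the label of the path is in $W$. The memory of $W$ is the least number $k$
such that Eve can win with $k$ memory states whenever she can win at all. In synthesis,
this number bounds the size of the controller that has to be added to a system. The
problem of computing it for $\omega$-regular objectives goes back to
Kopczy\'nski~\cite{Kop08}.

For some classes of objectives there is an exact formula. The memory of a Muller
objective can be read off its Zielonka tree~\cite{DJW97}, and the memory of a regular
safety objective is the width of the inclusion order on its residuals~\cite{CFH14}.
For objectives given by an arbitrary deterministic parity automaton (DPA), Casares and
Ohlmann showed that the case $k=1$, called positionality, is decidable in polynomial
time~\cite{CO24}. They later characterized the objectives of memory at most $k$ and
obtained an NP upper bound~\cite{CO25}. They ask whether the problem can be solved in
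polynomial time, and note that this is open even for reachability automata. To our
knowledge, the literature contains neither a polynomial time algorithm for any
$k>1$ nor a bound on approximability. NP-completeness is known for chromatic memory,
a different measure in which updates only see the labels~\cite{Cas22,BFRV23}.

A related use of coloring appears in the work of L\"oding and Stachon on don't care
words~\cite{LS22}. They show that, once a suitable set of words is declared irrelevant,
merging the states of an $\omega$-automaton amounts to coloring a graph. Their don't
care set makes only those cycles matter that witness an edge of the graph. Don't care
words also arise in games, without being part of the input. If Eve could win from a
state with a smaller language than the current one, she does not care about the
additional words, and she may use one memory state for both. This fails only if
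pretending to be in the smaller state again and again keeps her in a losing cycle. We
relate memory to coloring in both directions. For the algorithm, we extract from
the language a graph whose edges forbid such merges. For the lower bound, we make all
unintended cycles winning, so that the remaining ones encode a coloring problem.

\medskip
We obtain the following results.
\begin{itemize}
\item Whether the language of a given DPA has memory at most two is decidable in
  polynomial time (Theorem~\ref{thm:two}). The alphabet and the number of priorities
  are part of the input.
\item Unless $\mathrm{P}=\mathrm{NP}$, the memory cannot be approximated within any
  constant factor in polynomial time, even for reachability automata
  (Corollary~\ref{cor:gap}(a)). So for general $k$, the question from~\cite{CO25} has
  a negative answer even if a constant-factor error is allowed.
\item With the hardness of coloring $3$-colorable graphs announced in~\cite{OAI26},
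  memory at most four is NP-hard to distinguish from memory above any larger constant
  (Corollary~\ref{cor:gap}(b)). No other result of this paper depends on that preprint.
\end{itemize}

Several of our tools come from earlier work. All statements about games are obtained
through the characterization in~\cite{CO25}. The decomposition that we use is a
version of the canonical layered automaton of Casares, L\"oding and
Walukiewicz~\cite{CLW26}, which builds on the minimization algorithm of Abu Radi and
Kupferman~\cite{AK22}. Our anchors are their central sequences, and our list automata
implement their longest suffix resolver. We include proofs of the properties that we
need. Of the three kinds of edges in our graph, two generalize the lower bounds
of~\cite{DJW97} and~\cite{CFH14}, and the third expresses a failure of progress
consistency in the sense of~\cite{BCRV24,BFRV23,CO24}. The new part of the algorithm
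is the proof that, with two colors, none of the remaining choices matters.

Section~\ref{sec:prelim} fixes the notation and recalls the characterization of memory.
In Section~\ref{sec:decomp} we construct the decomposition. The algorithm for two
memory states is given in Section~\ref{sec:two}, and the hardness of approximation in
Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists some open questions, and the
appendix contains two example runs of the algorithm.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet, and write $[n]=\{1,\dots,n\}$. A \emph{transition
system} is a finite set of states with a partial deterministic transition function
over $\Sigma$. We write $p\cdot u$ for the state reached from $p$ by the word $u$. If it
is defined, we say that $u$ is \emph{safe} from $p$, or that $p$ \emph{survives} $u$.
Otherwise $p$ \emph{dies} on $u$. The set of finite words that are safe from $p$ is
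denoted by $S(p)$. An infinite word is safe if all its prefixes are. A \emph{bottom SCC}
of a directed graph is a strongly connected component that no edge leaves.

A \emph{parity automaton} has finitely many states, one of them initial. Each transition
carries a letter or $\varepsilon$, and a priority from $\{0,\dots,d-1\}$, where $d$ is
even. A run is accepting if the least priority that occurs infinitely often is even. As
in~\cite{CO25}, accepting runs are required to read infinitely many letters. We write
$L(q)$ for the language accepted from the state $q$. A DPA has no
$\varepsilon$-transitions and exactly one transition for each state and letter, and all
its states are reachable. A \emph{reachability automaton} is a DPA with a sink $\top$
whose loops have priority $0$, all other transitions having priority $1$.

The \emph{residuals} of $W\subseteq\Sigma^\omega$ are the sets
$\{\alpha \mid u\alpha\in W\}$ for $u\in\Sigma^*$. If a DPA recognizes $W$, merging its
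language equivalent states yields the \emph{residual system} of $W$, whose states
correspond to the residuals. Inclusion between the languages of two states of a DPA is
decidable in polynomial time, so this system can be computed in polynomial time.

An \emph{arena} is a possibly infinite directed graph without dead ends that has an
initial vertex. Its edges are labeled by letters or $\varepsilon$, and each vertex
belongs to Eve or to Adam, who chooses the next edge there. Eve wins a play if its
letters form a word in $W$. A strategy with $k$ memory states selects her moves based on
the current vertex and memory state. It updates the memory state depending on the edge
taken, but may not change it on $\varepsilon$-edges. The \emph{memory} $\mem(W)$ is the
least $k$ such that Eve has a winning strategy with $k$ memory states in every arena in
which she has a winning strategy. This is the notion of~\cite{CO25}, where it is also
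shown that finite arenas give the same value for $\omega$-regular $W$.

A parity automaton is \emph{$k$-complete} if its states are colored with $k$ colors,
$\varepsilon$-transitions only join states of equal color, and for all states $b,b'$ of
equal color and all even $x<d$,
\[
  b \eps{x} b' \qquad\text{or}\qquad b' \eps{x+1} b .
\]

\begin{theorem}[{\cite[main characterization]{CO25}}]\label{thm:CO}
Let $\A$ be a DPA for $W$, and let $k\ge1$.
\begin{enumerate}[(a)]
\item If $\A$ can be turned into a $k$-complete automaton for $W$ by coloring its states
  and adding $\varepsilon$-transitions, then $\mem(W)\le k$.
\item If $\mem(W)\le k$, then there is a $k$-complete automaton $\B$ for $W$ of the
  following form. Its states are pairs $(q,m)$ of a state of $\A$ and a color, called
  copies of $q$. Its initial state is a copy of the initial state of $\A$. For each
  transition of $\A$ from $q$ to $q'$, each copy of $q$ has a transition with the same
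  letter and priority to a copy of $q'$.
\end{enumerate}
\end{theorem}

We call $\B$ a \emph{$k$-complete blowup} of $\A$. For each state $b$ of $\B$ and each
letter $a$ we fix one transition as in (b) and write $b\cdot a$ for its target. We only
use these letter transitions, and only the states that are reachable by them. A copy of
$q$ is then reached by a word that leads $\A$ to $q$. Since $\B$ recognizes $W$, it
follows that
\begin{equation}\label{eq:sound}
  \text{every copy of $q$ accepts exactly $L(q)$.}
\end{equation}

\section{Decomposition of parity automata}\label{sec:decomp}

In this section we fix a DPA $\A$ with language $W$, and describe $W$ by a tree of
transition systems that are alternately accepting and rejecting.

Consider a finite tree whose nodes, called \emph{components}, are transition systems
with disjoint state sets. The root is the residual system of $W$. Each state $p$ of any
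other component has a \emph{parent} $\hat p$ in the parent component. Whenever
$p\cdot a$ is defined, $\hat p\cdot a$ is defined and is the parent of $p\cdot a$. We
call $p$ a \emph{child} of $\hat p$. Children of the same state are \emph{siblings},
even if they lie in different components.

A component and its states are \emph{positive} if its depth in the tree is even, and
\emph{negative} otherwise. The root has depth $0$. Negative states are also called
\emph{tokens}. We write $L(p)$ for the residual that corresponds to the ancestor of $p$
in the root. An infinite word $\alpha$ that is safe from $p$ has a \emph{tail below} $p$
if $\alpha=u\beta$, where $\beta$ is safe from some child of $p\cdot u$.

\begin{definition}[Decomposition]
Such a tree is a \emph{decomposition} of $W$ if the following conditions hold.
\begin{enumerate}[(D1)]
\item Each component except the root is strongly connected and has a transition.
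\item Distinct siblings $p,p'$ satisfy $S(p)\ne S(p')$.
\item Each state $p$ outside the root has an \emph{anchor}. This is a nonempty word
  $z_p$ with $p\cdot z_p=p$ such that every sibling of $p$ either dies on $z_p$ or is
  taken to $p$, and every child of $p$ dies on $z_p$.
\item If $\alpha$ is safe from $p$ and has no tail below $p$, then $\alpha\in L(p)$ if
  and only if $p$ is positive.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:decomp}
A decomposition of $W$ can be computed from $\A$ in polynomial time.
\end{lemma}

\begin{proof}
Along with each component $K$ we construct a subgraph $\A_K$ of $\A$ and a map $\pi_K$
from its states onto those of $K$. The $a$-transition of a state $q$ of $\A_K$ belongs
to $\A_K$ if and only if $\pi_K(q)\cdot a$ is defined, and then
$\pi_K(q\cdot a)=\pi_K(q)\cdot a$. For the root we take $\A$ and the quotient map. For
all other components, $\A_K$ is strongly connected, and its least priority has the same
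parity as the depth of $K$.

To construct the children of $K$, call a nonempty strongly connected set of transitions
of $\A_K$ an \emph{opposite loop} if its least priority and the depth of $K$ have
different parity. The union of two opposite loops that share a state is an opposite
loop. So the maximal opposite loops have disjoint state sets. They are found by
computing, for each priority $y$, the strongly connected components of the transitions
with priority at least $y$.

Each maximal opposite loop $M$ gives a \emph{candidate} component. It is the quotient
of $M$ that identifies two states if they have the same image under $\pi_K$ and the same
words can be read from them inside $M$. Its subgraph is $M$, and the parents of its
states are given by $\pi_K$. For candidates $J,J'$, let $J\sqsubseteq J'$ if there are
$p\in J$ and $p'\in J'$ with the same parent and $S(p)\subseteq S(p')$. Since $J$ is
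strongly connected, every $p\in J$ then has such a $p'$. Hence $\sqsubseteq$ is a
preorder. The children of $K$ are obtained by keeping one candidate from each maximal
equivalence class.

Below the root, the least priority of $\A_K$ strictly increases along each branch, and
the subgraphs at any one depth have disjoint state sets. Thus the tree has polynomial
size and is computed in polynomial time. Conditions (D1) and (D2) hold by construction.

For (D3), let $p$ be a state of a component $K$ other than the root. Choose $p_0\in K$
such that $S(p_0)$ is maximal among its siblings in $K$. Then
$S(p_0)\not\subseteq S(p')$ for every sibling $p'\ne p_0$, because other components with
the same parent are not above $K$ in $\sqsubseteq$. Now follow the runs from $p$ and
from all its siblings simultaneously. Lead the run from $p$ to $p_0$. If some other run
has neither died nor merged with it, read a word that is safe from $p_0$ and on which
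that run dies. Repeat this until no such run is left, and then return to $p$. This gives
a loop $z'$ on $p$ that treats the siblings as required.

Next, let $q$ be a child of a state $p'\in K$, coming from the opposite loop $M$. If
$S(q)=S(p')$, then no path of $\A_K$ from a preimage of $q$ leaves $M$. This gives
$M=\A_K$, which contradicts the parity of the least priority. So $q$ dies on some word
that is safe from $p'$. Treating the runs from the children of $p$ one at a time, we
obtain a nonempty loop $z''$ on $p$ on which all of them die. Then $z'z''$ is an anchor.

For (D4), let $p\in K$ and $\pi_K(q)=p$, so that $L(q)=L(p)$. The run of $\A$ on $\alpha$
from $q$ stays in $\A_K$. Suppose the transitions that it takes infinitely often form an
opposite loop. Then a suffix of $\alpha$ is safe from a state of a candidate, and hence
from a state with the same parent in a candidate that was kept. So $\alpha$ has a tail
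below $p$, contrary to the assumption. Therefore the least priority that occurs
infinitely often has the same parity as the depth of $K$.
\end{proof}

From now on we fix this decomposition. A \emph{fiber} of a positive component is the set
of its states that have a given parent. The root counts as a single fiber. For $s,s'$ in
the same fiber, we let $s\le s'$ if $L(s)\subseteq L(s')$ in the case of the root, and
if $S(s)\subseteq S(s')$ otherwise. By (D2) this is a partial order, and it is
\emph{monotone}: if $s\le s'$ and $s$ survives $u$, then $s'$ survives $u$ and
$s\cdot u\le s'\cdot u$.

\medskip
We next turn the decomposition back into a DPA. This DPA can be of exponential size, but
it is only used in proofs. A \emph{leaf} is a state without children. Its \emph{stack}
is the sequence $(p_0,\dots,p_j)$ of its ancestors, from the root state $p_0$ to the leaf
$p_j$ itself.

A state of a \emph{list automaton} consists of a stack $(p_0,\dots,p_j)$ and, for each
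$i<j$, a list of all children of $p_i$ that starts with $p_{i+1}$. We say that this
state, and any copy of it in a blowup, is \emph{at} $p_0,\dots,p_j$. The initial state is
at the residual $W$. The transition on a letter $a$ has as its priority the largest $x$
such that $p_x$ survives $a$. The new stack starts with
$p_0\cdot a,\dots,p_x\cdot a$. For $i\le x$, the list for $p_i\cdot a$ is obtained as
follows. Apply $a$ to the old list (which is empty if $p_i$ is a leaf), delete the
entries that die, keep only the first occurrence of each state, and append the missing
children of $p_i\cdot a$. If the list for $p_x\cdot a$ is nonempty, the stack continues
with its first entry. The order of the appended children and all deeper lists are chosen
by an arbitrary fixed rule, which may depend on the old state and on $a$. We keep the
reachable states only.

\begin{lemma}\label{lem:list}
Let $e$ be a state of a list automaton that is at a state $p$ of depth $x$.
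\begin{enumerate}[(a)]
\item If $u$ is nonempty and safe from $p$, then $e\cdot u$ is at $p\cdot u$, and all
  priorities on the way are at least $x$. The priority $x$ occurs if and only if the
  stack of $e$ contains no child of $p$ that survives $u$.
\item If $q$ is a child of $p$, then $e\cdot z_q$ is at $q$.
\item $L(e)=L(p)$. In particular, the list automaton recognizes $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. For (b), observe that while $z_q$ is read, the
list entries that have a run from the beginning of $z_q$ precede all others. At the end,
$q$ is the only such entry.

For (c), let $y$ be the least priority that occurs infinitely often on a word $\alpha$.
From some point on, the remaining suffix $\beta$ is safe from the stack entry $p'$ of
depth $y$. Suppose that $\beta$ has a tail below $p'$. The position of the corresponding
infinite run in the list never increases, and it decreases at each transition of
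priority $y$, because there the first entry dies. This is impossible. By (D4),
$\beta\in L(p')$ if and only if $y$ is even. Finally, $\beta\in L(p')$ is equivalent to
$\alpha\in L(p)$, since the root entry follows the residual system.
\end{proof}

\section{Deciding memory two}\label{sec:two}

In this section we prove our main result.

\begin{theorem}\label{thm:two}
Given a DPA $\A$, it is decidable in polynomial time whether $\mem(L(\A))\le 2$.
\end{theorem}

The proof combines Lemmas~\ref{lem:blowup}, \ref{lem:sufficient}
and~\ref{lem:necessary} below. We first define a graph that every memory structure has
to color.

\medskip
A positive state $s$ \emph{catches up} with a token $t$ if $s\le\hat t$ and there is a
word $u$, safe from both $s$ and $t$, such that $s\cdot u$ is the parent of $t\cdot u$.
If moreover $s<\hat t$, we say that $s$ is \emph{low} and that $t$ is a \emph{partner}
of $s$. In this situation, pretending to be in $s$ instead of $\hat t$ is no progress for
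Eve: Adam can restore the previous situation while the token survives.

\begin{definition}[Separation graph]
Two states are \emph{separated} if they are
\begin{enumerate}[(S1)]
\item distinct tokens with the same parent,
\item incomparable states of one fiber, or
\item a low state and one of its partners.
\end{enumerate}
The vertices of the \emph{separation graph} $\Gamma$ are the leaves. Two leaves are
adjacent if an entry of the first stack is separated from an entry of the second.

A \emph{$k$-palette} assigns to each state $p$ a nonempty set $P(p)\subseteq[k]$ such
that $P(p)\subseteq P(\hat p)$ outside the root, and separated states get disjoint sets.
\end{definition}

Partners are found by a reachability test in the product of two components, so $\Gamma$
can be computed in polynomial time. A $k$-palette exists if and only if $\Gamma$ is
$k$-colorable. In one direction, pick a color from the set of each leaf. In the other,
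assign to $p$ the colors of the leaves whose stack contains $p$.

The following lemma shows that $\mem(W)$ is at least the chromatic number of $\Gamma$.
It also provides the transitions that we need later.

\begin{lemma}\label{lem:blowup}
Let $\B$ be a $k$-complete blowup of a list automaton. For each component $K$ there is a
set $B_K$ of states of $\B$, each of them at a state of $K$, with the following
properties. Here $\Col(p)$, for $p\in K$, is the set of colors of the states in $B_K$
that are at $p$, and $C$ is any positive component, of depth $x$.
\begin{enumerate}[(a)]
\item If $b\in B_K$ is at $p\in K$ and $p$ survives $a$, then $b\cdot a\in B_K$. If $K$
  is a child of $K'$, then $B_K\subseteq B_{K'}$.
\item $\Col$ is a $k$-palette.
\item If $b,b'\in B_C$ have equal color and are at states $s>s'$ of one fiber of $C$,
  then $b\eps{x}b'$.
\item Let $R$ be a child of $C$. If $b\in B_R$ is at $t\in R$, and $b'\in B_C$ is at
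  $\hat t$ and has the color of $b$, then $b'\eps{x+1}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the sets from the root downwards, such that (a) holds and all sets $\Col(p)$
are nonempty. The inclusions $\Col(p)\subseteq\Col(\hat p)$ then follow from (a).

\medskip\noindent\emph{Positive components.}
For the root we take all states of $\B$. Let $C$ be a positive child of $R$. By
Lemma~\ref{lem:list}(b), some states of $B_R$ are at states of $C$. They are closed
under the letter transitions that are safe in $C$. Let $B_C$ be a bottom SCC of the
graph formed by these states and transitions. Since $C$ is strongly connected, $B_C$
contains a state at each state of $C$.

Now let $C$ be any positive component, and let $b,b'\in B_C$ be at states $s,s'$ of one
fiber. We claim that an $\varepsilon$-transition from $b$ to $b'$ with priority at least
$x$ implies $s\ge s'$. For the root this follows from~\eqref{eq:sound}. For other
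components, suppose that $u\in S(s')\setminus S(s)$, and choose $v$ with
$s'\cdot uv=s$. By the choice of $B_C$ there is a loop $v'$ on $s$ with
$b'\cdot uvz_sv'=b$. Let $w=uvz_sv'$. Together with the $\varepsilon$-transition we have
a cycle on $b$ with label $w$. Its least priority is $x$ by Lemma~\ref{lem:list}(a),
since no child of $s$ survives $z_s$. Hence $w^\omega\in L(s)$ by~\eqref{eq:sound}. On
the other hand, $w$ is a loop on the token $\hat s$. A child of $\hat s$ that survives
$w$ is taken to $s$, and then dies on the next $u$. So $w^\omega$ has no tail below
$\hat s$, and (D4) gives $w^\omega\notin L(\hat s)=L(s)$. This contradiction proves the
claim.

If $b$ and $b'$ have equal color, then $b\eps{x}b'$ or $b'\eps{x+1}b$. By the claim, $s$
and $s'$ are comparable, and for $s>s'$ the first alternative holds. This proves (c),
and the part of (b) that concerns (S2).

\medskip\noindent\emph{Negative components.}
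Let $R$ be a child of $C$. Consider the graph whose vertices are the pairs $(b,t)$ such
that $t\in R$, and $b\in B_C$ is at a state $s\in C$ that catches up with $t$. Between
these vertices we put the following edges:
\begin{itemize}
\item $(b,t)\to(b\cdot a,t\cdot a)$ if $s$ and $t$ survive $a$;
\item $(b,t)\to(b',t)$ for each $\varepsilon$-transition from $b$ to $b'$ with priority
  at least $x$.
\end{itemize}
The edges inherit their labels and priorities from $\B$, and all these priorities are at
least $x$. From every vertex one can reach a vertex $(b,t)$ with $b$ at $\hat t$, and
from there one can follow every word that is safe from $t$. Let $Z_R$ be a bottom SCC of
this graph, and let
\[
  B_R=\{\,b \mid (b,t)\in Z_R \text{ for some $t$ such that $b$ is at $t$}\,\}.
\]
By Lemma~\ref{lem:list}(b) this set is nonempty. It satisfies (a), and thus contains a
state at each token of $R$.

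No edge of $Z_R$ has priority $x$. Otherwise, take a vertex $(b,t)\in Z_R$ with $b$ at
$\hat t$, and a cycle on it that first reads $z_t$ and later passes that edge. Its label
$w$ satisfies $w^\omega\in L(\hat t)$ by~\eqref{eq:sound}. But $w$ is a loop on $t$ on
which all children of $t$ die, so $w^\omega\notin L(t)=L(\hat t)$ by (D4).

Let $b\in B_R$ be at $t$, so that $(b,t)\in Z_R$. In the situation of (d), a transition
$b\eps{x}b'$ would give an edge of priority $x$ in $Z_R$. So $k$-completeness yields
$b'\eps{x+1}b$, which proves (d). If $t$ is a partner of $s$, and $b'\in B_C$ is at $s$
and has the color of $b$, then (c) gives an edge $(b,t)\to(b',t)$ of priority $x$, which
is again impossible. This settles (S3).

It remains to treat (S1). Let $t\in R$ and $t'\in R'$ be distinct siblings, possibly
with $R=R'$. By (D2) and symmetry we can assume that there is a word
$u\in S(t)\setminus S(t')$. Suppose that $b\in B_R$ at $t$ and $b'\in B_{R'}$ at $t'$
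have equal color. Applying (d) to $R'$ gives $b\eps{x+1}b'$, and hence $(b',t)\in Z_R$.
Reading $u$ from this vertex stays in $Z_R$. Since $t'$ dies on $u$, the priority $x$
occurs by Lemma~\ref{lem:list}(a), a contradiction.
\end{proof}

For the rest of this section we assume that $\Gamma$ is bipartite, and fix an arbitrary
proper $2$-coloring $\gamma$ of $\Gamma$. The next lemma is the reason why the algorithm
does not have to guess anything.

\begin{lemma}\label{lem:unique}
Every positive state has at most two children. Every low state has at most one child and
exactly one partner.
\end{lemma}

\begin{proof}
Let $P$ be a $2$-palette. The children of a positive state $s$ have disjoint nonempty
subsets of $P(s)$. If $s$ is low, then $P(s)$ is a singleton. This gives both bounds on
the number of children.

Suppose that $s$ has partners $t\ne t'$. Then $P(t)=P(t')=[2]\setminus P(s)$. By (S1)
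their parents are distinct, and by (S2) they are comparable, say $\hat t<\hat t'$. Let
$u$ witness that $s$ catches up with $t'$. By monotonicity,
$s\cdot u\le\hat t\cdot u\le\hat t'\cdot u=s\cdot u$. So $t'$ is a partner of $\hat t$
as well. This contradicts $P(t')=P(t)\subseteq P(\hat t)$.
\end{proof}

We now define a nondeterministic parity automaton $\F$ of polynomial size. Its states
are the leaves, colored by $\gamma$, and we identify them with their stacks. The initial
state is any fixed leaf below the residual $W$. The number $d$ of priorities is an even
number greater than the depth of the decomposition.

\medskip\noindent\emph{Letter transitions.}
For a stack $(p_0,\dots,p_j)$ and a letter $a$, let $x$ be maximal such that $p_x$
survives $a$. There is an $a$-transition with priority $x$ to every stack that starts
with $p_0\cdot a,\dots,p_x\cdot a$, subject to the following rules if $x$ is even.
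\begin{enumerate}[(R1)]
\item If a child $t$ of $p_x$ survives $a$, then the new stack contains $t\cdot a$.
\item Otherwise, if $p_x$ is low with partner $t$, and $t\cdot a$ is defined and a child
  of $p_x\cdot a$, then the new stack contains $t\cdot a$.
\end{enumerate}
The child in (R1) is unique, because there are at most two children and the one in the
old stack dies.

\medskip\noindent\emph{$\varepsilon$-transitions.}
Fix a linear order on the components. Let $\ell,\ell'$ be leaves of equal color. Let $i$
be the least depth at which their stacks differ, with $i=\infty$ for $\ell=\ell'$. If $i$
is finite, it is even by (S1). In this case the two entries of depth $i$ lie in
different components, or they are comparable by (S2). We write $\ell\succ\ell'$ if the
entry of $\ell$ lies in the greater component, or lies in the same component and is
greater. We add
\begin{itemize}
\item \emph{neutral} transitions $\ell\eps{y}\ell'$ for all odd $y<i$, and
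\item if $\ell\succ\ell'$, \emph{descending} transitions $\ell\eps{y}\ell'$ for all
  $y\ge i$. We call $i$ their \emph{level}.
\end{itemize}
This makes $\F$ $2$-complete. Indeed, let $x$ be even. If $x<i$, then $x+1<i$ and there
is a neutral transition $\ell'\eps{x+1}\ell$. If $x\ge i$, then there is a descending
transition $\ell\eps{x}\ell'$ or $\ell'\eps{x+1}\ell$.

\begin{lemma}\label{lem:cycle}
Consider a cycle of $\F$ whose least priority is even, and replace the priority of each
descending transition on it by its level. Then the least priority $x$ is still even, and
all stacks on the cycle have an entry of depth $x$ in the same component. Moreover:
\begin{enumerate}[(a)]
\item A letter transition applies its letter to this entry.
\item An $\varepsilon$-transition of priority $x$, called a \emph{drop}, replaces this
  entry by a strictly smaller one of the same fiber.
\item All other $\varepsilon$-transitions preserve the entries of depth $x$ and $x+1$.
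\item The cycle contains a letter transition.
\end{enumerate}
\end{lemma}

\begin{proof}
Priorities are only lowered to even values, so $x$ is even. The endpoints of a
transition of priority $x$ have an entry of depth $x$. Statements (a) and (c) follow
from the definitions, since all priorities are at least $x$. So all stacks on the cycle
have such an entry. Its component can only be changed by a descending transition of
level $x$, and then it becomes smaller. On a cycle it is therefore constant, which gives
(b). Without letter transitions, the entry would never increase and would decrease at
least once. This proves (d).
\end{proof}

By (d), the accepting runs of $\F$ read infinitely many letters, as required.

\begin{lemma}\label{lem:sufficient}
If $L(\F)\subseteq W$, then $\mem(W)\le2$.
\end{lemma}

\begin{proof}
Let $\E$ be a list automaton whose initial stack is the initial state of $\F$, and which
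puts the token $t\cdot a$ first in the situation of (R2). This is possible because in
that situation all children of $p_x\cdot a$ are newly appended. Rule (R1) is obeyed by
every list automaton. So mapping a state of $\E$ to its stack maps transitions of $\E$
to transitions of $\F$.

Give each state of $\E$ the color of its stack, and add an $\varepsilon$-transition
between two states whenever $\F$ has one between their stacks. The result is
$2$-complete. Its runs project to runs of $\F$, so it still recognizes $W$, and
Theorem~\ref{thm:CO}(a) applies.
\end{proof}

It remains to show that $\F$ is correct whenever any solution with two colors exists. The
idea is to reproduce a wrongly accepting cycle of $\F$ in an arbitrary $2$-complete
blowup. Such a cycle runs alongside a token that never dies, and at every step it must
avoid the color of this token. With two colors, this leaves only one color at each step.

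\begin{lemma}\label{lem:necessary}
If $\mem(W)\le2$, then $L(\F)\subseteq W$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CO}(b), a list automaton has a $2$-complete blowup $\B$. We use the
notation of Lemma~\ref{lem:blowup} for it.

On a run of $\F$, the root entry is always at most the residual reached by the letters
read so far. If $L(\F)\not\subseteq W$, then the product of $\F$ and $\A$ has a reachable
cycle that is accepting in $\F$ and rejecting in $\A$. Hence there is a cycle of $\F$ on
a leaf $\ell$, with even least priority and label $w$, such that
$w^\omega\notin L(\ell)$. We apply Lemma~\ref{lem:cycle} to it. Let $x$ be the resulting
least priority, let $C$ be the component of the entries of depth $x$, and let $s$ be this
entry in $\ell$.

\medskip\noindent\emph{The surviving token.}
By monotonicity, the run of $C$ from $s$ on $w$ exists and stays at or above the entries
of depth $x$ on the cycle. Thus $s\le s\cdot w\le s\cdot w^2\le\cdots$, and this sequence
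becomes constant, with value $r$. We have $w^\omega\notin L(r)$, so by (D4) this word has
a tail below $r$. Hence some child $\tau$ of $r$ is fixed by a power of $w$. Repeating
the cycle, we can assume that
\[
  s\cdot w=r \qquad\text{and}\qquad \tau\cdot w=\tau .
\]
At position $i$ of the cycle, let $s_i$ be the stack entry of depth $x$, and let $t_i$ be
the entry of depth $x+1$ if there is one. Let $\tau_i$ be the token reached from $\tau$
by the letters read so far. By monotonicity, $s_i\le\hat\tau_i$. If $v$ is the rest of
the label of the cycle, then $s\le s_i\cdot v\le r$, and therefore $s_i\cdot vw=r$. So
$s_i$ catches up with $\tau_i$. Each position is thus of one of three kinds:
\begin{itemize}
\item \emph{low}: $s_i<\hat\tau_i$, and $\tau_i$ is the unique partner of $s_i$;
\item \emph{hit}: $s_i=\hat\tau_i$ and $t_i=\tau_i$;
\item \emph{miss}: $s_i=\hat\tau_i$, and $t_i$ is the other child of $s_i$.
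\end{itemize}
A drop always leads to a low position.

There is no hit on the cycle. A drop from a hit is impossible: by (S3) its two endpoints
would be adjacent in $\Gamma$, but they have equal color. Every other transition from a
hit has priority greater than $x$ and leads to a hit, because $\tau_i$ survives. So if
there were a hit, the priority $x$ would not occur on the cycle.

It follows that a letter transition of priority $x$ always leads to a low position. If it
started at a miss, then (R1) would produce a hit. So it starts at a low position. There,
no child of $s_i$ survives the letter, because $t_i$ is the only possible child. If
$s_{i+1}=\hat\tau_{i+1}$, then (R2) would produce a hit.

\medskip\noindent\emph{The run of $\B$.}
Call a state $b\in B_C$ \emph{matching} for position $i$ if it is at $s_i$ and, in case
$t_i$ exists, it is at $t_i$ and belongs to $B_R$ for the component $R$ of $t_i$. Every
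position has a matching state. Since $\Col$ is a palette, the color of a matching state
is not in $\Col(\tau_i)$, by (S3) at low positions and by (S1) at misses. As there are
only two colors, it is \emph{the} color outside $\Col(\tau_i)$. At a low position, all
states of $B_C$ at $s_i$ have this color.

Given a matching state $b$ for position $i$, we simulate the next transition of the cycle
and reach a matching state for position $i+1$.
\begin{itemize}
\item For an $\varepsilon$-transition of priority greater than $x$, we stay in $b$.
\item For a letter $a$ with priority greater than $x$, the token $t_i$ survives. So
  $b\cdot a$ is matching by Lemma~\ref{lem:blowup}(a), and the transition of $\B$ has
  priority greater than $x$.
\item For a letter $a$ with priority $x$, the transition from $b$ also has priority $x$.
  It leads to a state of $B_C$ at $s_{i+1}$, which is matching if $s_{i+1}$ has no child.
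  Otherwise, as position $i+1$ is low, this state has the color of the matching states.
  By Lemma~\ref{lem:blowup}(d), an $\varepsilon$-transition of priority $x+1$ leads to
  one of them.
\item For a drop we have $\tau_{i+1}=\tau_i$. So a matching state $b'$ for position $i+1$
  has the color of $b$, and $b\eps{x}b'$ by Lemma~\ref{lem:blowup}(c).
\end{itemize}
Going around the cycle forever, we obtain a run of $\B$ on $w^\omega$ from a state at
$s$. All its priorities are at least $x$, and $x$ occurs infinitely often. By
\eqref{eq:sound} we get $w^\omega\in L(s)=L(\ell)$, a contradiction.
\end{proof}

We now have all parts of the algorithm for Theorem~\ref{thm:two}.
\begin{enumerate}
\item Compute the decomposition and the separation graph $\Gamma$.
\item If $\Gamma$ is not bipartite, answer ``no''.
\item Choose any proper $2$-coloring of $\Gamma$ and construct $\F$.
\item Answer ``yes'' if $L(\F)\subseteq L(\A)$, and ``no'' otherwise.
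\end{enumerate}
Step 2 is correct by Theorem~\ref{thm:CO}(b) and Lemma~\ref{lem:blowup}(b). Step 4 is
correct by Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary}.

For the inclusion test we use the standard search over pairs of priorities, as
in~\cite{LS22}. Form the reachable part of the product of $\F$ and $\A$. On
$\varepsilon$-transitions the state of $\A$ is unchanged, and the second priority is a
value greater than all others. For each even $x$ and each odd priority $y$ of $\A$, keep
the transitions whose priorities are at least $x$ and $y$, respectively. The inclusion
fails if and only if, for some such pair, one strongly connected component contains both
a transition with first priority $x$ and one with second priority $y$. So all steps take
polynomial time, and Theorem~\ref{thm:two} is proved.

\section{Hardness of approximation}\label{sec:hard}

In this section we show that larger values of the memory cannot even be approximated. A
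hypergraph is \emph{$r$-uniform} if all its edges have $r$ vertices. It is
\emph{$g$-colorable} if its vertices can be colored with $g$ colors such that no edge is
monochromatic.

\begin{theorem}\label{thm:reduction}
For all $r,g\ge2$ and $n\ge1$ there are a number $\kappa$ and a polynomial time algorithm
that maps each $r$-uniform hypergraph $G$ to a reachability automaton, whose language $W$
has totally ordered residuals, such that:
\begin{itemize}
\item if $G$ is $g$-colorable, then $\mem(W)\le(r-1)^n+3$;
\item if $G$ is not $\kappa$-colorable, then $\mem(W)>r^n$.
\end{itemize}
\end{theorem}

Dinur, Regev and Smyth~\cite{DRS05} proved that, for every constant $\kappa\ge2$, it is
NP-hard to distinguish $2$-colorable $3$-uniform hypergraphs from those that are not
$\kappa$-colorable. The preprint~\cite{OAI26} states that, for every fixed
$0<\delta<1/3$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which
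every independent set contains less than a $\delta$-fraction of the vertices. For
$\delta\le1/\kappa$, the latter graphs are not $\kappa$-colorable. Taking $(r,g)=(3,2)$
and $(r,g)=(2,3)$ gives the following.

\begin{corollary}\label{cor:gap}
Consider languages $W$ given by reachability automata with totally ordered residuals.
\begin{enumerate}[(a)]
\item For every $n\ge2$ it is NP-hard to distinguish $\mem(W)\le2^n+3$ from
  $\mem(W)>3^n$. Hence it is NP-hard to approximate $\mem(W)$ within any constant factor.
\item By the theorem of~\cite{OAI26}, for every $K\ge4$ it is NP-hard to distinguish
  $\mem(W)\le4$ from $\mem(W)>K$.
\end{enumerate}
\end{corollary}

The reduction has two steps, which we outline before giving the details. We first
translate a scheduling problem into an automaton. Its states form a sequence of blocks.
If Eve pretends to be in a lower block, then the next letter takes the actual run to
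$\top$. The words on which this happens resemble the don't care words
in~\cite{LS22}, and they allow all blocks to use the same memory states. Inside a block,
two states can share a memory state only if going down from one to the other advances
the time of a global schedule. In the second step we encode colorings by schedules, and
use Ramsey's theorem to decode an arbitrary schedule.

\begin{definition}[Scheduling instance]
A \emph{scheduling instance} consists of a finite set $Y$ of variables, a set of
\emph{precedences} $y\preceq y'$ between variables, and a nonempty list of nonempty
tuples over $Y$ in which every variable occurs. A \emph{schedule} is a map
$\lambda:Y\to\mathbb{R}$ with $\lambda(y)\le\lambda(y')$ for all precedences
$y\preceq y'$. The \emph{width} of the instance is the least $k$ such that, for some
schedule $\lambda$, every tuple can be split into at most $k$ subsequences along which
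$\lambda$ is strictly decreasing.
\end{definition}

\begin{lemma}\label{lem:schedule}
From a scheduling instance of width $k$ one can construct in polynomial time a
reachability automaton whose language $W$ has totally ordered residuals and memory $k+1$.
\end{lemma}

\begin{proof}
For the $i$th tuple, of length $n_i$, we take a \emph{block} of states
$(i,1)<\dots<(i,n_i)<\top_i$. The state $(i,j)$ is called \emph{ordinary} and carries the
$j$th variable of the tuple. Block $0$ consists of the initial state $q_0$ and a state
$\top_0>q_0$. We order the blocks by their index, and add a least state $\bot$ and a
greatest state $\top$. A \emph{move} is a pair $(s,t)$ of one of the following forms:
\begin{itemize}
\item $s$ and $t$ are ordinary and carry variables $y$ and $y'$ with $y=y'$ or
  $y\preceq y'$;
\item $s=q_0$ and $t$ is ordinary;
\item $s$ is in block $i$, and $t=\top_i$ or $t=\top$.
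\end{itemize}
Let $t^+=\top_i$ if $t$ is in block $i$, and $\top^+=\top$. There is one letter $a_{s,t}$
for each move, with
\[
  q\cdot a_{s,t}=
  \begin{cases}
    \bot & \text{if } q<s,\\
    t    & \text{if } q=s,\\
    t^+  & \text{if } s<q\le s^+,\\
    \top & \text{if } q>s^+.
  \end{cases}
\]
All states are reachable, and all letters act monotonically. So $q<s$ implies
$L(q)\subseteq L(s)$. This inclusion is strict. For $s\ne\top$ the word
$a_{s,\top}^\omega$ witnesses this. For $s=\top$ the word $a_{\top_i,\top_i}^\omega$ does,
where $i$ is the last block.

\medskip
For the upper bound, take a schedule $\lambda$ that attains the width. Color the ordinary
states with $1,\dots,k$ according to the subsequences. Give $q_0$ the color $1$, and all
remaining states the color $0$. For states of equal color, add $q\eps{0}q'$ if $q>q'$
(again called a drop), and add $q\eps{1}q$. Also add $q\eps{1}q'$ if $q>q'$; replacing
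such a transition by the drop keeps a run accepting, so we can ignore it below. The
result is $(k+1)$-complete, and its accepting runs read infinitely many letters. By
Theorem~\ref{thm:CO}(a) it suffices to show that it accepts no word outside $W$.

Suppose that $\rho$ is an accepting run on such a word. The run of the original automaton
is always at or above $\rho$, and it never visits $\top$. So $\rho$ never visits $\top$.
Hence it has infinitely many drops and never visits $\bot$. In particular, whenever $\rho$
reads a letter $a_{s,t}$, it is in the block of $s$. If a drop changed the block, then the
original run would be in a higher block than $\rho$, and the next letter would take it to
$\top$. So all drops stay inside a block.

It follows that $\rho$ never visits a state $\top_i$. No drop inside a block starts in
such a state, and letters would keep $\rho$ among these states forever. Therefore $\rho$
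reads each letter $a_{s,t}$ in the state $s$, and after the first letter it only visits
ordinary states. The value of $\lambda$ on the current variable then never decreases, and
it strictly increases at each drop. This is impossible because $Y$ is finite.

\medskip
For the lower bound, let $\B$ be a $k'$-complete blowup of the automaton. If $b,b'$ are
copies of states $s>s'$ and have equal color, then $b'\eps{1}b$ is excluded
by~\eqref{eq:sound}, so $b\eps{0}b'$. Consider the graph on the copies of block states
that has the following edges:
\begin{itemize}
\item the transitions $b\eps{0}b'$ just described, for $s,s'$ in the same block;
\item the transitions $b\to b\cdot a_{s,t}$, where $b$ is a copy of $s$ and $t\ne\top$.
\end{itemize}
No cycle of this graph contains an $\varepsilon$-edge. Such a cycle, starting at a copy of
some state $s$, would have a nonempty label $w$, and $w^\omega\in L(s)$
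by~\eqref{eq:sound}. But $s^+\cdot w=s^+$, so $w^\omega\notin L(s^+)\supseteq L(s)$.

Hence the maximal number $\nu(b)$ of $\varepsilon$-edges on a path from $b$ is finite. For
each block state $s$, choose a copy $b_s$ that minimizes $\nu$, and let
$\lambda(s)=-\nu(b_s)$. For a move $(s,t)$ with $t\ne\top$ we have
$\nu(b_s)\ge\nu(b_s\cdot a_{s,t})\ge\nu(b_t)$, that is, $\lambda(s)\le\lambda(t)$. So on
ordinary states, $\lambda$ only depends on the variable and defines a schedule. If $s'<s$
lie in one block and $b_{s'},b_s$ have equal color, then $\lambda(s')>\lambda(s)$. For
$s=\top_i$ this would contradict the move $(s',\top_i)$. Thus the colors other than that
of $b_{\top_i}$ split the $i$th tuple into at most $k'-1$ strictly decreasing
subsequences, and $k'\ge k+1$.
\end{proof}

We turn to the second step. Let $V$ be the vertex set of $G$. We define \emph{bundles} in
$V^n$ by induction. The only bundle in $V^0$ is $V^0$ itself. A bundle in $V^n$ is a set
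$\bigcup_{v\in e}\{v\}\times D_v$, where $e$ is an edge of $G$ and each $D_v$ is a bundle
in $V^{n-1}$. A bundle in $V^n$ has $h:=r^n$ elements. For fixed $r$ and $n$, the number
of bundles is polynomial in the size of $G$.

\begin{lemma}\label{lem:bundle}
\begin{enumerate}[(a)]
\item If a proper coloring of $G$ is applied to each coordinate of $V^n$, then at most
  $(r-1)^n$ elements of a bundle receive the same vector of colors.
\item If $G$ is not $\kappa$-colorable, then every coloring of $V^n$ with $\kappa$ colors
  has a monochromatic bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial for $n=0$, and we proceed by induction. For (a), at most
$r-1$ vertices of the edge $e$ have the prescribed first color. For (b), each set
$\{v\}\times V^{n-1}$ contains a monochromatic set $\{v\}\times D_v$ with $D_v$ a bundle.
Give $v$ the color of this set. Some edge $e$ is now monochromatic, and it yields the
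required bundle.
\end{proof}

Let $m=g^n$. By Ramsey's theorem~\cite{Ram30} there is a number $N$ such that every
coloring of the $4$-element subsets of $[N]$ with $2^m$ colors has a homogeneous set of
size $2m+h+2$. For $c\in[m]$ and $a,y,b\in[N]$, let $\langle a,y,b\rangle_c\in[N]^m$ be
the vector that has $a$ in all coordinates before $c$, $y$ in coordinate $c$, and $b$ in
all coordinates after $c$. We write $\bar y$ for the constant vector $(y,\dots,y)$, and
order $[N]^m$ componentwise.

\begin{lemma}\label{lem:ramsey}
Let $f:[N]^m\to[N]$ be monotone with $f(\bar y)=y$ for all $y$. Then there are $c\in[m]$
and $a<y_1<\dots<y_h<b$ such that $f(\langle a,y_j,b\rangle_c)$ is strictly increasing
in $j$.
\end{lemma}

\begin{proof}
Color a set $\{a<y<y'<b\}$ by the set of those $c$ for which
$f(\langle a,y,b\rangle_c)<f(\langle a,y',b\rangle_c)$, and take a homogeneous set $M$ of
size $2m+h+2$. If the color of $M$ contains some $c$, then any $h+2$ elements of $M$ prove
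the lemma.

Suppose that the color is empty. Choose $a_0<\dots<a_m<b_0<\dots<b_m$ in $M$. Let $u_c$ be
the vector with $a_c$ in the first $c$ coordinates and $b_c$ in the others. For
$c\in[m]$ we have
\[
  f(u_{c-1})\le f(\langle a_{c-1},b_{c-1},b_c\rangle_c)
            \le f(\langle a_{c-1},a_c,b_c\rangle_c)\le f(u_c).
\]
The outer inequalities hold by monotonicity, and the middle one because the color is
empty. Hence $b_0=f(u_0)\le f(u_m)=a_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\kappa$ be the number of functions from $[N]^m$ to $[N]$, and fix a linear order on
$V^n$. We define a scheduling instance. Its variables are the numbers $1,\dots,N+1$ and
the pairs $(v,u)\in V^n\times[N]^m$. Its precedences are
\[
  y\preceq y+1,\qquad y\preceq(v,\bar y)\preceq y+1,\qquad (v,u)\preceq(v,u')
\]
for all $y\in[N]$, $v\in V^n$ and $u\le u'$. Each variable forms a tuple of length one. In
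addition, for each bundle $\{v_1<\dots<v_h\}$, each $c\in[m]$, and all
$a<y_1<\dots<y_h<b$ in $[N]$, there is the tuple
\begin{equation}\label{eq:tuple}
  \bigl((v_1,\langle a,y_1,b\rangle_c),\dots,(v_h,\langle a,y_h,b\rangle_c)\bigr).
\end{equation}
Since $m$, $h$ and $N$ are constants, the instance can be computed in polynomial time. We
apply Lemma~\ref{lem:schedule} to it, so it remains to estimate its width.

\medskip
Assume that $G$ is $g$-colorable. Identify $[g]^n$ with $[m]$, and let $c(v)\in[m]$ be the
color vector of $v\in V^n$. Choose a strictly decreasing map $\theta:V^n\to(0,1)$. Then
$\lambda(y)=y$ and $\lambda(v,u)=u_{c(v)}+\theta(v)$ define a schedule. In a
tuple~\eqref{eq:tuple}, the entries with $c(v_j)<c$ have the values $a+\theta(v_j)$ and
form a strictly decreasing subsequence. The entries with $c(v_j)>c$ have the values
$b+\theta(v_j)$ and form another one. By Lemma~\ref{lem:bundle}(a), at most $(r-1)^n$
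entries remain. So the width is at most $(r-1)^n+2$.

\medskip
Assume that $G$ is not $\kappa$-colorable, and let $\lambda$ be any schedule. For
$v\in V^n$ define
\[
  f_v(u)=\max\{\,y\in[N] \mid y\le\max\nolimits_c u_c \text{ and }
                 \lambda(y)\le\lambda(v,u)\,\}.
\]
By the precedences, $f_v$ is well defined and monotone, $f_v(\bar y)=y$, and
\[
  \lambda(f_v(u))\le\lambda(v,u)\le\lambda(f_v(u)+1).
\]
For the last inequality we use maximality if $f_v(u)<\max_c u_c$, and the precedences
$(v,u)\preceq(v,\bar y)\preceq y+1$ with $y=\max_c u_c$ otherwise. Consequently,
$f_v(u)<f_{v'}(u')$ implies $\lambda(v,u)\le\lambda(v',u')$.

By Lemma~\ref{lem:bundle}(b), there is a bundle whose elements $v$ all have the same
function $f_v$. Applying Lemma~\ref{lem:ramsey} to this function, we find a
tuple~\eqref{eq:tuple} along which $\lambda$ is nondecreasing. It cannot be split into
fewer than $h$ strictly decreasing subsequences. So the width is at least $r^n$.
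\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that polynomial time decidability extends from positional objectives to all
$\omega$-regular objectives with two memory states, and that in general the memory admits
no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$. Both results rest on a
correspondence between sharing memory states and coloring. With two colors, avoiding one
color determines the other, and a single candidate automaton has to be tested.

\medskip
We do not know whether memory three is hard to distinguish from every larger constant, or
whether the memory can be approximated within a polylogarithmic factor. Our lower bound
uses alphabets of unbounded size, and it would be interesting to obtain it for a fixed
alphabet. Finally, our results concern the notion of memory from~\cite{CO25}. They do not
cover the variant that only considers arenas without $\varepsilon$-edges.

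\appendix
\section{Appendix}

\subsection{Example runs of the algorithm from Section~\ref{sec:two}}

We run the algorithm on the minimal reachability automata of two objectives over
$\Sigma=\{a,b\}$.

\medskip
For $W=\Sigma^*aa\Sigma^\omega$, the root has the states $s<r<\top$, with $s\cdot a=r$,
$r\cdot a=\top$ and $s\cdot b=r\cdot b=s$. There is one negative component, with a token
$t_s$ below $s$ and a token $t_r$ below $r$. The letter $b$ shows that $t_r$ is a partner
of $s$, and $\{t_s,t_r\}$ is the only edge of $\Gamma$. These two leaves get different
colors, so the only descending transitions of $\F$ start in $\top$. Every accepting run
therefore visits $\top$, which is first reached after reading $aa$. The inclusion test
succeeds, and the memory is exactly two.

\medskip
For $W=aaa^*b\Sigma^\omega$, the root has the states $\bot<s<s'<r<\top$. Here $s$ is
initial, $s\cdot a=s'$, $s'\cdot a=r\cdot a=r$ and $r\cdot b=\top$, while
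$s\cdot b=s'\cdot b=\bot$. There is one token below $\bot$, and one token $t$ below $r$
that loops on $a$. The token $t$ is a partner of both $s$ and $s'$, and these are the only
edges of $\Gamma$. So $\Gamma$ is bipartite, and $s$ and $s'$ get the same color. Then
$\F$ contains the cycle $s\xrightarrow{a:0}s'\eps{0}s$ and accepts $a^\omega\notin W$, so
the algorithm answers ``no''. Indeed, in the arena with a single vertex of Eve and loops
labeled $a$ and $b$, she needs three memory states to play $a$ at least twice and then
$b$. This shows that the inclusion test cannot be omitted.

\end{document}
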